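# A short proof for Asymmetric Multi-Path TSP, with a constant ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christalla and Traub proved that Asymmetric Multi-Path TSP with $k$ terminal pairs has an $O(k)$-approximation in time $n^{O(k)}$. We give a short, elementary proof that uses an ATSP approximation only as a black box. The new ingredient is a lemma about unions of walks that does not involve costs. It also improves the ratio from $O(k)$ to $O(1)$, still in time $n^{O(k)}$.

## 1. Introduction

An instance of *Asymmetric Multi-Path TSP* is a digraph $G=(V,E)$ on $n$ vertices, with nonnegative edge costs and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. Terminals may coincide. A solution consists of an $s_i$–$t_i$ walk for each $i$, such that the walks together visit every vertex. Let $\mathrm{OPT}$ be the minimum total cost, with $\mathrm{OPT}=\infty$ if there is no solution.

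### Known results

- Friggstad [F] gave an $O(\log n)$-approximation for $k=2$. He showed that for unbounded $k$ no finite ratio is achievable in polynomial time unless $\mathrm P=\mathrm{NP}$.
- Christalla and Traub [CT, Theorem 1.2] gave an $O(k)$-approximation in time $n^{O(k)}$. **This is the theorem we reprove.** Their proof uses a bicriteria approximation, obtained from LP duality and a degree-preserving modification of the ATSP algorithm.
- Li [L, Theorem 1.2] showed that, for constant $k$ and $\varepsilon>0$, an $\alpha$-approximation for ATSP yields an $(\alpha+\varepsilon)$-approximation. That statement does not specify how the exponent of the running time depends on $k$. The proof repeatedly refines a partition along distance levels, and charges the growing number of crossing edges to their cost.

### The result

The proof uses one external result.

**ATSP theorem** ([STV]; $\alpha=23$ is valid by [TV]). *There is a constant $\alpha\ge1$ and a polynomial-time algorithm that, given a complete digraph with nonnegative lengths satisfying the triangle inequality, finds a Hamiltonian cycle at most $\alpha$ times as long as a shortest one.*

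This is the case $k=1$, $s_1=t_1$ of the Christalla–Traub theorem, so every proof must use or reprove it.

**Theorem.** *There is an algorithm for Asymmetric Multi-Path TSP that runs in time $n^{O(k)}$ and either correctly reports infeasibility or returns a solution of cost at most $(8\alpha+3)\,\mathrm{OPT}$.*

As usual, the running time suppresses a factor polynomial in the encoding length of the costs.

### What is new and what is borrowed

Lemma 2 and its use in Section 2.4 are new. I know of no earlier statement of a constant ratio with an exponent linear in $k$, though I have not extracted the dependence on $k$ from Li's analysis.

Three ideas are borrowed, and everything needed about them is proved here.

- Lemma 1 is a variant of the artificial back edge of Feige and Singh [FS]. A version is sketched in [CT, Appendix C.4], as a baseline for a different problem. Li also starts from a cheap cover by few walks.
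- Search states that record a union of few intervals and a multiset of endpoint pairs appear in [L], building on [TVZ].
- Overlaying the cover with an optimal solution, and processing strong components in topological order, comes from [CT]. We take the strong components of a suitable *reorientation* of the overlay.

Section 2 is the complete proof. Section 3 compares it with the earlier proofs. Section 4, which is optional, sharpens the constant.

## 2. The proof

Assume $n\ge2$. Let $d(u,v)\in[0,\infty]$ be the distance from $u$ to $v$ in $G$. From now on, a walk may use any ordered pair $(u,v)$ with $d(u,v)<\infty$ as an arc of length $d(u,v)$. Expanding arcs into shortest paths of $G$ shows that this does not change the problem. A path may consist of a single vertex.

### 2.1 A cheap cover by few paths

**Lemma 1.** *In polynomial time we can either correctly report infeasibility, or find $\ell\le2\alpha k$ paths $Q_1,\dots,Q_\ell$ that partition $V$ and have total length at most $4\alpha\,\mathrm{OPT}$.*

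*Proof.* For $\lambda>0$, the truncated lengths $d_\lambda=\min(d,\lambda)$ are finite and satisfy the triangle inequality. Let $T_\lambda$ be the tour that the ATSP algorithm returns for them. Call $\lambda$ *good* if $d_\lambda(T_\lambda)\le 2\alpha k\lambda$.

Linking the $k$ optimal walks cyclically and shortcutting gives a tour of $d_\lambda$-length at most $\mathrm{OPT}+k\lambda$. Hence every $\lambda\ge\mathrm{OPT}/k$ is good.

Take the smallest good $\lambda$ in
$$\Lambda=\{1\}\cup\{\,j\,d(u,v)/k \;:\; j=1,\dots,n+k,\ \ 0<d(u,v)<\infty\,\},$$
and report infeasibility if there is none. Delete from $T_\lambda$ all arcs with $d\ge\lambda$, or one arbitrary arc if there are no such arcs. Since $\lambda$ is good, this leaves at most $2\alpha k$ paths, of total length at most $2\alpha k\lambda$. It remains to check the two feasible cases.

- Suppose $0<\mathrm{OPT}<\infty$. Cutting the optimal walks at one visit to each vertex writes $\mathrm{OPT}$ as a sum of at most $n+k$ distances. If $D$ is the largest of them, then $\lceil \mathrm{OPT}/D\rceil\, D/k$ belongs to $\Lambda$ and lies between $\mathrm{OPT}/k$ and $2\,\mathrm{OPT}/k$. So $\lambda$ exists and $k\lambda\le2\,\mathrm{OPT}$.
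- Suppose $\mathrm{OPT}=0$. Then $\lambda=\min\Lambda$, which is at most every positive distance. So all remaining arcs have length $0$. ∎

### 2.2 The algorithm

Put $m=k+\ell$ and $K=12m$, so $K=O(k)$. A *segment* is a subpath of some $Q_j$. The algorithm assembles a solution from segments, remembering only which vertices are covered and where its partial walks begin and end.

A *state* is a pair $(U,F)$, where

- $U\subseteq V$ is a union of at most $K$ segments, and
- $F$ is a multiset of at most $K$ ordered pairs of vertices.

There are two moves, each allowed whenever the result is again a state.

- **Add** a segment $A$, running from $a$ to $b$. Put its vertices into $U$ and the pair $(a,b)$ into $F$. The cost is the length of $A$.
- **Join** two members $(a,b)$ and $(a',b')$ of $F$ with $d(b,a')<\infty$. Replace them by $(a,b')$. The cost is $d(b,a')$.

**The algorithm computes a cheapest sequence of moves** from
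$$\bigl(\emptyset,\ \{(s_1,s_1),(t_1,t_1),\dots,(s_k,s_k),(t_k,t_k)\}\bigr)
\quad\text{to}\quad
\bigl(V,\ \{(s_1,t_1),\dots,(s_k,t_k)\}\bigr).$$
If there is none, it reports infeasibility. There are at most $n^2$ segments, hence at most $(n^2+1)^{2K}$ states. So this is one shortest-path computation, taking time $n^{O(k)}$.

To turn the sequence into a solution, keep an actual walk for each member of $F$, starting with $2k$ one-vertex walks. An Add creates a walk, and a Join links two walks by an arc. The walks always visit all of $U$, and their total length is the cost paid so far. At the end they form a solution.

It remains to show that a feasible instance has a cheap sequence of moves.

### 2.3 A lemma about unions of walks

A multiset of arcs is *balanced* if in-degree equals out-degree at every vertex.

**Lemma 2.** *Let $H$ be a directed multigraph on $V$ whose arc set is the disjoint union of $m$ walks. There are a balanced multiset $X$, using each arc of $H$ at most twice, and a partition of $V$ into blocks $B_1,\dots,B_r$, such that:*

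*(a) $X$ contains every arc of $H$ whose ends lie in the same block;*

*(b) each set $U_h=B_1\cup\dots\cup B_h$ is entered by at most $m$ arcs of $H$ and left by at most $2m$.*

*Proof.* Among the balanced multisets using each arc at most twice (the empty set is one), choose $X$ to contain as many different arcs of $H$ as possible. Obtain $R$ from $H$ by reversing the arcs that $X$ uses twice. Let $B_1,\dots,B_r$ be the strong components of $R$ in topological order, so that no arc of $R$ enters any $U_h$.

(a) Suppose an arc unused by $X$ lies inside a block. Then it lies on a directed cycle of $R$. Along this cycle, add to $X$ one copy of each unreversed arc, and remove one of the two copies of each reversed arc. The result is balanced, uses each arc at most twice, and contains more different arcs. This contradicts the choice of $X$.

(b) Let $a$ arcs of $H$ enter $U_h$ and let $b$ arcs leave it. The entering arcs were all reversed, so $X$ uses each twice. The leaving arcs were not, so $X$ uses each at most once. Since $X$ is balanced, $2a\le b$. Each of the $m$ walks leaves $U_h$ at most once more often than it enters, so $b\le a+m$. Hence $a\le m$ and $b\le 2m$. ∎

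### 2.4 A cheap sequence of moves

Let $P_1,\dots,P_k$ be an optimal solution. Apply Lemma 2 to the multigraph $H$ formed by the $m$ walks $P_1,\dots,P_k,Q_1,\dots,Q_\ell$, keeping repeated arcs as separate copies. Put $U_0=\emptyset$.

Delete from the paths $Q_j$ all arcs between different blocks, and call the resulting segments *atoms*. The atoms partition $V$, and each lies in one block. By (a), all their arcs belong to $X$.

**A solution that traverses each atom in one piece.** For each atom with more than one vertex, replace one copy of its arcs in $X$ by a single arc from its first vertex to its last. The multiset stays balanced, so it splits into cycles. Every vertex lies on some $P_i$, so we can splice each cycle into some $P_i$ at a common vertex. Now expand the new arcs back into atoms.

We obtain $s_i$–$t_i$ walks $W_i$ in which every atom occurs as a contiguous subwalk. (One-vertex atoms already occur on the $P_i$.) Together these walks use each arc of $H$ at most three times, and their total length is
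$$\mathrm{OPT}+d(X)\ \le\ \mathrm{OPT}+2\,(\mathrm{OPT}+4\alpha\,\mathrm{OPT})\ =\ (8\alpha+3)\,\mathrm{OPT}.\tag{1}$$

Fix one occurrence of each atom. For each $i$, form a list of *items*: first $s_i$, then the atoms whose fixed occurrence is on $W_i$, in their order along $W_i$, and finally $t_i$.

**The moves.** Initially only the $2k$ terminal items are present. In round $h=1,\dots,r$:

1. Add the atoms in $B_h$, one at a time.
2. Join every two neighbouring items of a list that are both present and not yet joined.

Throughout, $F$ records the first and last vertex of each maximal run of joined items. After round $r$ each list is a single run, so we have reached the target. We have paid once for each atom and once for the distance between each two neighbouring items. By the triangle inequality, the total is at most the length of the walks $W_i$, which is bounded in (1).

**The moves stay within the states.** This follows from three counts, each using (b).

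- *$U_h$ is a union of at most $2m$ segments.* Each maximal segment in $U_h$ starts some $Q_j$ or follows an arc entering $U_h$. So there are at most $\ell+m$.
- *$B_h$ contains at most $4m$ atoms.* Each starts some $Q_j$, follows an arc leaving $U_{h-1}$, or follows an arc entering $U_h$. So there are at most $\ell+2m+m$.
- *After round $h$ we have $|F|\le 8m$.* At most $2k$ runs end with a terminal item. Any other run ends with an atom in $U_h$ whose successor on the list is an atom outside $U_h$. Between these two atoms, the corresponding walk $W_i$ leaves $U_h$. In total the walks $W_i$ leave $U_h$ at most $3\cdot 2m$ times. So $|F|\le 2k+6m$.

Thus every round, including the first, starts with at most $2m$ segments and at most $8m$ pairs. It adds at most $4m$ of each, and Joins only decrease $|F|$. The limit $K=12m$ is never exceeded.

The algorithm therefore finds a solution of cost at most $(8\alpha+3)\,\mathrm{OPT}$. This proves the theorem. ∎

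## 3. Comparison with the earlier proofs

**Christalla and Traub.** Their initial paths come from a chain of four results:

1. a degree-preserving multi-depot ATSP algorithm, which reopens the theory of strongly laminar instances, vertebrate pairs and subtour covers;
2. a rounding lemma relative to an optimal dual LP solution;
3. a bound on that dual solution, using uncrossing and a variant of Menger's theorem;
4. a comparison of the duals for $k$ and $(1+\varepsilon)k$ paths.

None of these is used here, and Section 2 contains no linear program. Their separate feasibility test and their notion of precedence-preserving solutions are also unnecessary. Their machinery does yield other results, which we do not reprove, and a smaller constant in the exponent.

Substituting Lemma 1 for this chain would already shorten their proof, but the factor $k$ would remain. It arises because they reconnect up to $\ell$ subpaths inside each strong component of the overlay, and charge each connection the cost of the whole component. Lemma 2 supplies all connections at once, using each arc at most twice. The entire cost analysis of the merging step is then line (1).

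**Li.** Li obtains the sharper ratio $\alpha+\varepsilon$ for fixed $k$. That proof calls the ATSP algorithm inside the dynamic program, bounds errors by the diameters of the parts, and controls a recursive refinement by a global charging argument. Here the partition comes from one extremal choice that ignores costs. There is no recursion and no diameter estimate.

## 4. Optional: a sharper constant

**Corollary.** *For $0<\varepsilon\le1$ there is an $(\alpha+2+\varepsilon)$-approximation in time $n^{O(k/\varepsilon^2)}$.*

*Proof.* Fix an integer $q\ge1$. Section 2 is the case $q=1$ of the following argument.

In Lemma 1, call $\lambda$ good if $d_\lambda(T_\lambda)\le\alpha(q+1)k\lambda$. Then every $\lambda\ge \mathrm{OPT}/(qk)$ is good. As candidates use $1$ and the numbers $j\,d(u,v)/(q^2k)$, with $1\le j\le q(n+k)$ and $0<d(u,v)<\infty$.

If $0<\mathrm{OPT}<\infty$, the candidate $\lceil q\,\mathrm{OPT}/D\rceil D/(q^2k)$ is good and is at most $(1+1/q)\,\mathrm{OPT}/(qk)$. The case $\mathrm{OPT}=0$ is unchanged. We get $\ell\le\alpha(q+1)k$ paths of total length at most $\alpha(1+1/q)^2\,\mathrm{OPT}$.

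In Lemma 2, choose a circulation $x\colon E(H)\to\{0,\dots,q+1\}$ maximizing $\sum_e\min(x_e,q)$. Reverse the arcs with $x_e=q+1$, and define the blocks as before. The same exchange along a cycle shows that $x_e\ge q$ inside the blocks. The cut count becomes $(q+1)a\le qb\le q(a+m)$, so $a\le qm$ and $b\le 2qm$.

A feasible minimum-cost circulation problem with integer bounds has an integral optimum [S]. Hence there is a balanced multiset $X$ that uses each arc $e$ between $\lfloor x_e/q\rfloor$ and $\lceil x_e/q\rceil\le2$ times and has length at most that of $x/q$. It satisfies (a), and $d(X)\le(1+1/q)\,d(H)$.

The counts of Section 2.4 now hold with $qm$ in place of $m$, so $K=12qm=O(q^2k)$ suffices. The approximation ratio is at most
$$1+\Bigl(1+\frac1q\Bigr)\Bigl(1+\alpha\Bigl(1+\frac1q\Bigr)^2\Bigr)\ \le\ \alpha+2+\frac{7\alpha+1}{q}.$$
Take $q=\lceil(7\alpha+1)/\varepsilon\rceil$. ∎

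With the ATSP ratio below $12.27$ reported in [HY], this gives a $14.3$-approximation in time $n^{O(k)}$.
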